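# A short proof of the Twist Conjecture for FC-type Coxeter groups with only $\mathbb Z_2$-twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Przytycki proved Mühlherr's Twist Conjecture for Coxeter generating sets of type FC that admit only twists in $\mathbb Z_2$. We give a short proof from textbook facts about roots and chambers. We attach a chamber to each maximal spherical subset, carry these chambers along the twists, and decrease the sum of their distances to a base chamber.

## 1. Introduction

As usual in this subject, Coxeter generating sets are finite. Let $(W,S)$ be a Coxeter system and let $m_{st}$ be the order of $st$. Distinct $s,t\in S$ are *adjacent* if $m_{st}<\infty$; this gives the *defining graph*. A *clique* is a set of pairwise adjacent elements. A subset $J\subseteq S$ is *spherical* if $\langle J\rangle$ is finite, and $S$ is of *type FC* if every clique is spherical.

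The *diagram* of $J$ is the graph on $J$ joining non-commuting elements, and $J$ is *irreducible* if its diagram is connected. Let $J^\perp$ be the set of elements of $S\setminus J$ that commute with $J$. Let $\Gamma_J$ be the subgraph of the defining graph induced on $S\setminus(J\cup J^\perp)$.

Suppose that $J$ is irreducible spherical, and that the vertices of $\Gamma_J$ are partitioned into nonempty sets $A,B$ with no edge between them. The corresponding *elementary twist in* $\langle J\rangle$ conjugates $B$ by the longest element of $\langle J\rangle$ and fixes the rest of $S$ [BMMN]. Thus $S$ *admits only twists in* $\mathbb Z_2$, or is *2-rigid*, if $\Gamma_J$ is connected or empty for every irreducible spherical $J$ with $|J|\ge2$.

Finally, $S$ is *angle-compatible* with a Coxeter generating set $S'$ of $W$ if every spherical subset of $S$ with at most two elements is conjugate to a subset of $S'$.

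**Theorem** (Huang–Przytycki [HP]). *Let $S$ be angle-compatible with $S'$. Suppose that $S$ is of type FC and admits only twists in $\mathbb Z_2$. Then $S'$ is obtained from $S$ by a sequence of elementary twists and a conjugation.*

### Previous work

The Twist Conjecture asserts the same conclusion for all angle-compatible pairs. It was proved by Mühlherr and Weidmann when no two generators commute [MW], by Caprace and Mühlherr when all $m_{st}$ are finite [CM], by Ratcliffe and Tschantz for chordal defining graphs [RT], and by Caprace and Przytycki when $S$ admits no twist [CP].

I know of three proofs of the Theorem.

- The original proof [HP] builds on the markings and moves of [CP] and on a theorem of [CM]. It minimises a complexity with two coordinates. Showing that the second coordinate is well defined takes a long case analysis. The descent then treats big, exposed and non-exposed small components separately.
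- Przytycki [P] extends the Theorem to allow dihedral twists, by a more elaborate version of that method.
- Fioravanti [F] has recently proved the full conjecture. He uses splittings, the rigidity theorem of [CM], a generalisation of the markings and hierarchies of [CP], and a shortening theorem.

### What is new

The contribution of this paper is a simpler proof of the Theorem. It does not reprove the stronger results of [P] or [F], and it uses no result from any of the papers above. There are two new points.

1. We orient whole spherical subsets rather than individual walls, using test roots that restrict coherently to smaller subsets. One short induction (Lemma 2) then does two jobs that were previously separate: it shows that half-spaces do not depend on markings, and that they fit together in pairs.
2. We do not construct a canonical complexity of $S$. We choose a family of chambers once, called a *frame*, and show that it can be twisted together with $S$ (Lemma 4). A single sum of distances then decreases, with no distinction between kinds of components.

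Several ideas are borrowed. Choosing sides of walls by means of disjoint walls goes back to [MW] and [CP]. Our test roots are those of the "simple bases" of [CP], with a particular choice of core. The downward induction in Lemma 2 is modelled on Wojtaszczyk's argument [CP, Appendix C], as used in [HP]. Summing distances over maximal spherical subsets, and shortening them by a reflection, is taken from [HP].

## 2. Textbook background

Fix $S'$. Let $V$ be the geometric representation of $(W,S')$, with its invariant form $(\cdot,\cdot)$. Each reflection $r$, that is, each conjugate of an element of $S'$, has two roots $\pm\alpha$, and $rv=v-2(v,\alpha)\alpha$.

Let $U\subseteq V^*$ be the interior of the Tits cone. It is convex, and $W$ acts on it with finite point stabilisers. We regard vectors of $V$ as linear functions on $U$, so that $(wv)(p)=v(w^{-1}p)$. The *wall* $H_r=\{p\in U:\alpha(p)=0\}$ is the fixed set of $r$. The walls form a locally finite family, and the components of their complement are the *chambers*. Let $c_0$ be the fundamental chamber and $d$ the gallery distance. A root is *positive* if it is positive on $c_0$. A chamber *touches* a wall if its closure meets that wall. See [H, Chapter 5] and [AB, §2.6].

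We use the following standard facts.

**(B1)** Every finite subgroup fixes a point of $U$ (average an orbit). Hence $H_r$ meets $H_u$ if and only if $\langle r,u\rangle$ is finite. If these walls are disjoint, a root of $r$ has constant sign on $H_u$, and it has the same sign on every chamber touching $H_u$.

**(B2)** If $H_r$ separates $c_0$ from a chamber $c$, then $d(c_0,rc)<d(c_0,c)$ [H, §5.7].

**(B3)** The diagram of an irreducible spherical set is a tree, with at most one edge $ij$ having $m_{ij}>3$. The matrix $(-\cos(\pi/m_{ij}))$ of a spherical set is positive definite [H, Chapter 2 and §6.4].

**(B4)** If reflections with roots $\alpha,\beta$ generate an infinite group, then $|(\alpha,\beta)|\ge1$ [BB, §4.5].

**(B5)** Let $S$ be a Coxeter generating set consisting of reflections, and let $\gamma_s$ be the positive root of $s\in S$. Suppose that $(\gamma_s,\gamma_t)=-\cos(\pi/m_{st})$ when $m_{st}<\infty$, and that $(\gamma_s,\gamma_t)\le-1$ when $m_{st}=\infty$. Then $S=S'$.

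Fact (B5) is an easy case of Dyer's criterion for canonical generators [D]. The appendix recalls its proof.

Call a Coxeter generating set *admissible* if it is angle-compatible with $S'$, of type FC, and 2-rigid. From now on $S$ is admissible.

## 3. Orienting cliques

An *orientation* of a clique $J\subseteq S$ is a choice of a root $\alpha_j$ of each $j\in J$ such that
$$(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})\qquad\text{for all } i,j\in J.$$
These roots are linearly independent by (B3).

Let $\mathcal J$ be the set of irreducible cliques with at least two elements. By angle-compatibility, any choice of roots satisfies the equations above up to sign. Since the diagram of $J\in\mathcal J$ is a tree, $J$ has exactly two orientations, which are negatives of each other.

Choose any total order $<$ on $S$. For an oriented $J\in\mathcal J$, define $\beta_J=\sum_{j\in J}\lambda_j\alpha_j$ by requiring that all $\lambda_j>0$ and that
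$$\lambda_j=2\cos(\pi/m_{ij})\,\lambda_i\quad\text{whenever } i<j \text{ are joined in the diagram of } J. \tag{1}$$
As the diagram is a tree, $\beta_J$ exists and is unique up to a positive factor. Reversing the orientation changes its sign. If $J$ and $J\cup\{u\}$ belong to $\mathcal J$ and are oriented compatibly, the equations (1) for $J$ are among those for $J\cup\{u\}$. Hence
$$\beta_{J\cup\{u\}}=a\beta_J+b\alpha_u\qquad\text{with } a>0. \tag{2}$$

**Lemma 1.** *Let $J\in\mathcal J$ be oriented and let $y\in S$. If $J\cup\{y\}$ is not a clique, then $\beta_J$ has constant nonzero sign on $H_y$.*

*Proof.* Let $x$ be the smaller endpoint of the diagram edge with $m_{ij}>3$, or any element of $J$ if there is no such edge. Normalise so that $\lambda_x=1$. Since $2\cos(\pi/3)=1$, the equation in (1) holds for every diagram edge $ij$ in which $i$ is the endpoint nearer to $x$.

Start with $\alpha_x$ and apply the elements of $J\setminus\{x\}$ once each, in order of increasing distance from $x$ in the diagram. When $j$ is applied, exactly one of its diagram neighbours $i$ has already occurred. So the effect is to add $2\cos(\pi/m_{ij})\lambda_i\alpha_j=\lambda_j\alpha_j$. Thus $\beta_J$ is a root of a reflection $r\in\langle J\rangle$.

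Let $L\subsetneq J$ be the set of elements adjacent to $y$. Since $\beta_J$ is not in the span of $\{\alpha_l:l\in L\}$, we have $r\notin\langle L\rangle$. Therefore $ry$ has infinite order in the amalgam
$$\langle J\cup\{y\}\rangle=\langle J\rangle*_{\langle L\rangle}\langle L\cup\{y\}\rangle .$$
Now apply (B1). ∎

The next lemma is the only place where 2-rigidity is used directly.

**Lemma 2.** *For any total order on $S$, the members of $\mathcal J$ can be oriented so that:*

*(a) if $J\subseteq K$, the orientation of $K$ restricts to that of $J$;*

*(b) if $J\cup\{y\}$ is not a clique, then $\beta_J>0$ on $H_y$;*

*(c) if $\{x,z\}\in\mathcal J$ has orientation $\alpha_x,\alpha_z$, and $m_{zy}<\infty=m_{xy}$, then $\alpha_x>0$ on $H_y$.*

*Proof.* We arrange (a) and (b) by downward induction on $|J|$. Each vertex $v$ of $\Gamma_J$ selects an orientation of $J$ as follows.

- If $J\cup\{v\}$ is a clique, it belongs to $\mathcal J$ and is already oriented. Restrict that orientation to $J$.
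- Otherwise, select the orientation for which $\beta_J>0$ on $H_v$, using Lemma 1.

We claim that adjacent vertices $u,v$ of $\Gamma_J$ select the same orientation. Pick $p\in H_u\cap H_v$.

- If both $J\cup\{u\}$ and $J\cup\{v\}$ are cliques, both selections are restrictions of the orientation of $J\cup\{u,v\}$.
- If neither is a clique, both selections satisfy $\beta_J(p)>0$.
- If only $J\cup\{u\}$ is a clique, then $\beta_{J\cup\{u\}}(p)>0$ by (b), while $\alpha_u(p)=0$. By (2), the selection of $u$ satisfies $\beta_J(p)>0$, as does that of $v$.

By 2-rigidity, all vertices of $\Gamma_J$ therefore select the same orientation. Give $J$ this orientation, or either orientation if $\Gamma_J$ is empty. Then (b) holds for $J$. So does (a), because every $K\in\mathcal J$ properly containing $J$ contains a vertex of $\Gamma_J$.

For (c), pick $p\in H_z\cap H_y$. Then $\beta_{\{x,z\}}(p)>0$ and $\alpha_z(p)=0$, so $\alpha_x(p)>0$. By (B1), $\alpha_x>0$ on all of $H_y$. ∎

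## 4. Frames

A *frame* for $S$ assigns a chamber $c_M$ to each maximal clique $M\subseteq S$ so that:

**(F1)** $c_M$ touches $H_t$ for every $t\in M$, and the roots of the elements of $M$ that are positive on $c_M$ form an orientation of $M$;

**(F2)** if $x,z\in S$ do not commute, all the chambers $c_M$ with $z\in M$ lie on the same side of $H_x$.

When $m_{xz}=\infty$, condition (F2) follows from (F1) and (B1), since all these chambers touch $H_z$. So (F2) needs checking only when $\{x,z\}\in\mathcal J$.

**Lemma 3.** *$S$ has a frame.*

*Proof.* Fix orientations as in Lemma 2. Orient each maximal clique $M$ by using these on the components of its diagram, with arbitrary roots for one-element components. The resulting roots are linearly independent and vanish at a point $p\in U$ fixed by $M$. So they are all positive on some chamber $c_M$ whose closure contains $p$. This gives (F1).

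Let $\{x,z\}\in\mathcal J$ have orientation $\alpha_x,\alpha_z$, and let $z\in M$. For (F2) it suffices to show that $\alpha_x>0$ on $c_M$. If $x\in M$, this follows from Lemma 2(a). Otherwise, maximality of $M$ gives $y\in M$ with $m_{xy}=\infty$. Then $\alpha_x>0$ on $H_y$ by Lemma 2(c), and hence on $c_M$ by (B1). ∎

We now twist frames. Let $s\in S$ and $Z=\{s\}\cup s^\perp$. Write $S=A\sqcup Z\sqcup B$, with no element of $A$ adjacent to an element of $B$. Either set may be empty. Every clique lies in $A\cup Z$ or in $B\cup Z$.

Define $\tau$ to be the identity on $A\cup Z$ and conjugation by $s$ on $B\cup Z$. These rules agree on $Z$. On each clique $\tau$ is a conjugation, so it respects the Coxeter relations and extends to an automorphism of $W$ with $\tau^2=1$. Thus $\tau(S)$ has the same Coxeter matrix as $S$, and its cliques are conjugate to those of $S$. In particular, $\tau(S)$ is admissible.

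**Lemma 4.** *Partition the maximal cliques of $S$ into a family $\mathcal A$ of subsets of $A\cup Z$ and a family $\mathcal B$ of subsets of $B\cup Z$. If $(c_M)$ is a frame for $S$, then*
$$c'_{\tau(M)}=\begin{cases}c_M&\text{if } M\in\mathcal A,\\ s\,c_M&\text{if } M\in\mathcal B\end{cases}$$
*is a frame for $\tau(S)$.*

*Proof.* Each pair $(M,c_M)$ is either unchanged or moved by $s$, so (F1) holds. We check (F2) for $\tau(x),\tau(z)$, where $\{x,z\}\in\mathcal J$. Exchanging $(A,\mathcal A)$ with $(B,\mathcal B)$ only conjugates $\tau$ by $s$ and moves all the new chambers by $s$. So we may assume that $x,z\in A\cup Z$, and hence that $\tau$ fixes both.

By (F2) for $S$, it suffices to prove the following:

> If $z\in M\in\mathcal B$, then $c_M$ and $sc_M$ lie on the same side of $H_x$.

Here $z\in(A\cup Z)\cap(B\cup Z)=Z$. So $z$ commutes with $s$, and therefore $x\ne s$. If $x\in s^\perp$, then $s$ fixes the roots of $x$ and we are done.

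Let $x\in A$. Then $x\notin M$, so there is $y\in M$ with $m_{xy}=\infty$. Note that $m_{zy}<\infty$. The chambers $c_M$ and $sc_M$ touch $H_y$ and $sH_y=H_{\tau(y)}$ respectively. Both walls are disjoint from $H_x=H_{\tau(x)}$. By (B1), it remains to show that they lie on the same side of it.

*Case $m_{xs}=\infty$.* Apply Lemma 2(c) to $\{x,z\}$, first with $y$ and then with $s$. It shows that $H_y$ and $H_s$ lie on the same side of $H_x$. The same argument in the admissible set $\tau(S)$, which contains $x,z,s,\tau(y)$, shows that $H_{\tau(y)}$ and $H_s$ lie on the same side of $H_x$.

*Case $m_{xs}<\infty$.* The sets $\{x,z\}$, $\{x,s\}$ and $\{x,z,s\}$ all belong to $\mathcal J$ (possibly $z=s$). Apply Lemma 2 with an order in which $x<s$. We are free to choose the order, since the assertion about walls does not involve it. By (a), all three sets assign the same root $\alpha_x$ to $x$. By (c), $\alpha_x>0$ on $H_y$. By (b), the function
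$$\beta_{\{x,s\}}=\alpha_x+2\cos(\pi/m_{xs})\,\alpha_s=s\alpha_x$$
is positive on $H_y$. This says that $\alpha_x>0$ on $sH_y$ as well. ∎

## 5. Proof of the Theorem

Consider all admissible generating sets obtained from $S$ by elementary twists and conjugations, together with all their frames. By Lemma 3 there is at least one such pair. Choose a pair minimising the non-negative integer
$$\sum_M d(c_0,c_M),$$
and call its generating set $S$ again. We will show that $S=S'$. This suffices: a conjugate of an elementary twist is an elementary twist, so all conjugations can be postponed to the end.

Let $\gamma_s$ denote the positive root of $s\in S$.

**Claim.** *If $s,t\in S$ do not commute and $M$ is a maximal clique containing $t$, then $\gamma_s>0$ on $c_M$.*

Suppose not. Let $B$ be the vertex set of the component of $\Gamma_{\{s\}}$ containing $t$, and let $A$ consist of the remaining vertices of $\Gamma_{\{s\}}$. Let $\mathcal B$ be the family of maximal cliques meeting $B$, and $\mathcal A$ the family of all other maximal cliques.

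For each $b\in B$, the chambers $c_N$ with $b\in N$ lie on one side of $H_s$, by (F2). Adjacent elements of $B$ lie in a common maximal clique, so they determine the same side. As $B$ is connected and contains $t$, the wall $H_s$ separates $c_0$ from every $c_N$ with $N\in\mathcal B$.

The corresponding map $\tau$ is an elementary twist in $\langle s\rangle$, or conjugation by $s$ if $A$ is empty. By Lemma 4 and (B2), the admissible set $\tau(S)$ has a frame with a strictly smaller sum. This contradiction proves the Claim.

We now verify the hypothesis of (B5) for distinct $s,t\in S$.

- If $m_{st}=2$, then $(\gamma_s,\gamma_t)=0$ by angle-compatibility.
- If $2<m_{st}<\infty$, take a maximal clique $M$ containing $s$ and $t$. By the Claim, $\gamma_s$ and $\gamma_t$ are positive on $c_M$. By (F1), $(\gamma_s,\gamma_t)=-\cos(\pi/m_{st})$.
- If $m_{st}=\infty$, then the Claim, (F1) and (B1) give $\gamma_s>0$ on $H_t$ and $\gamma_t>0$ on $H_s$. The convex set $\{q\in U:\gamma_s(q)\le0\}$ thus misses $H_t$ and contains $H_s$, so $\gamma_t>0$ on it. For $p\in H_t$, the point $sp$ lies in this set, and therefore
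$$0<\gamma_t(sp)=-2(\gamma_s,\gamma_t)\,\gamma_s(p).$$
Hence $(\gamma_s,\gamma_t)<0$, and (B4) gives $(\gamma_s,\gamma_t)\le-1$.

By (B5), $S=S'$. ∎

## Appendix: proof of (B5)

This is the usual positivity argument for roots [H, §5.4]. Let $\ell$ be word length with respect to $S$. We show by induction on $\ell(w)$ that $w\gamma_s$ is positive whenever $\ell(ws)>\ell(w)$.

For $w\ne1$, choose $t\in S$ with $\ell(wt)<\ell(w)$. Write $w=vu$, where $v$ is the shortest element of $w\langle s,t\rangle$. By induction, $v\gamma_s$ and $v\gamma_t$ are positive. The element $u$ is an alternating word in $s,t$ of length $k<m_{st}$ that ends in $t$. So the coefficients of $\gamma_s,\gamma_t$ in $u\gamma_s$ are $a_k,a_{k+1}$ in some order, where
$$a_0=0,\qquad a_1=1,\qquad a_{n+1}=-2(\gamma_s,\gamma_t)\,a_n-a_{n-1}.$$
If $m_{st}<\infty$, then $a_n=\sin(n\pi/m_{st})/\sin(\pi/m_{st})$. If $m_{st}=\infty$, the sequence is increasing. In both cases $a_k,a_{k+1}\ge0$, so $w\gamma_s$ is positive.

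Now let $r\in S'$, and choose $s\in S$ with $\ell(rs)<\ell(r)$. Then $rs\gamma_s=-r\gamma_s$ is positive. The only positive root that the simple reflection $r$ makes negative is its own [H, §5.6], so $r=s$. Thus $S'\subseteq S$. Equality holds because no proper subset of $S$ generates $W$. ∎
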